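\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OpRel}[theorem]{Operations and relations}
\newtheorem{Trl}[theorem]{Translations and the u-closure}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Quord}{Quord}
\DeclareMathOperator{\gQuord}{gQuord}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Z}{\mathbb{Z}}
\let\rho=\varrho

\title{Short proofs for the Galois connection\\ $\End-\gQuord$ and its minimal monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monoid of unary maps on a finite set is u-closed if the operations having
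all their translations in it form a clone. Jakub\'ikov\'a-Studenovsk\'a,
P\"oschel and Radeleczki proved that the u-closure of any set $M$ of unary maps
is the Galois closure $\End\gQuord M$. We derive this theorem from the
definitions by one induction and a cycle of three short implications, using
neither preclones nor multidimensional arrays. We also give a short proof of
their classification of the minimal u-closed monoids, which does not depend on
results about quasiorder lattices.
\end{abstract}

\section*{Introduction}

To test whether an operation is compatible with an equivalence relation, one
may vary its arguments one at a time. This observation of Mal'cev \cite{Mal}
reduces the test to unary maps, the \emph{translations} of the operation.
Jakub\'ikov\'a-Studenovsk\'a, P\"oschel and Radeleczki \cite{JPR} found a class
of relations of arbitrary arity which admit the same reduction, and called them
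\emph{generalized quasiorders}.

The reduction suggests a question about a monoid $N$ of unary maps: is the set
$N^*$ of all operations with translations in $N$ a clone? The main theorem of
\cite{JPR} says that this happens precisely for the endomorphism monoids of
generalized quasiorders. More exactly, the associated \emph{u-closure} satisfies
\[
  \overline{M}=\End\gQuord M
\]
for every set $M$ of unary maps \cite[Theorem~4.2]{JPR}. Generalized
quasiorders were studied further in \cite{JPR25}. Moorhead and P\"oschel
\cite{MP} extended the theorem to translations with $d$ free variables, within
a larger theory of rectangular relations and minions.

The development in \cite{JPR} shows that $N^*$ is a preclone, determines when
this preclone admits fictitious and identified variables, verifies that the
u-closure is again u-closed, and proves a diagonal lemma for $n$-dimensional
arrays. Our proof needs none of these steps. It keeps two ideas of \cite{JPR}:
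generalized quasiorders allow the reduction to translations, and a monoid can
be tested through the relation formed by its function tables. We obtain the
first from a single ordinary matrix, by induction on the operation. We use the
second in one direction only, the converse coming from a cycle of implications.

The other principal result of \cite{JPR}, Theorem~5.3 there, lists the minimal
u-closed monoids. Its proof imports a theorem on endomorphisms of quasiorder
lattices from \cite{JPR24} and examines the remaining monoids entry by entry.
We replace both parts by two brief arguments about rows and columns.

\textsl{Section~\ref{prelim}} fixes the notation.
\textsl{Sections~\ref{gq} and~\ref{galois}} contain the whole proof of the main
theorem, and \textsl{Section~\ref{min}} treats the minimal monoids.
\textsl{Section~\ref{concl}} compares the individual steps with earlier work.
No result from the literature is used in the proofs.

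\section{Preliminaries}\label{prelim}

We work on a fixed finite set $A\neq\emptyset$. Its identity map is $\id$, and
$C\subseteq A^A$ is the set of constant maps. We write $N\le A^A$ if $N$ is a
submonoid of $A^A$ (so $\id\in N$).

\begin{OpRel}
An \emph{operation} is a map $f:A^n\to A$ with $n\ge1$. A \emph{clone} is a set
of operations that contains the projections and is closed under composition.
A \emph{relation} is a set $\rho\subseteq A^I$ of tuples $r:I\to A$, where $I$
is finite and nonempty. Numbering $I$ gives an $|I|$-ary relation in the usual
sense, and nothing below depends on the numbering. In particular, every
$N\le A^A$ is itself a relation, with $I=A$.

The operation $f$ \emph{preserves} $\rho$ if, for all $r_1,\dots,r_n\in\rho$,
the tuple
\[
  f(r_1,\dots,r_n):\ i\mapsto f(r_1(i),\dots,r_n(i))
\]
lies in $\rho$. The operations preserving all members of a set $Q$ of relations
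form a clone $\Pol Q$. The unary ones form a monoid $\End Q$.
\end{OpRel}

\begin{Trl}
A \emph{translation} of $f:A^n\to A$ is a unary map obtained by fixing $n-1$
arguments of $f$ at elements of $A$. Thus a unary operation is its own only
translation. For $N\le A^A$, let $N^*$ be the set of operations all of whose
translations lie in $N$. The \emph{u-closure} of $M\subseteq A^A$ is
\[
  \overline{M}:=\bigcap\{N\le A^A\mid M\subseteq N,\ N^*\text{ is a clone}\},
\]
and a monoid $M$ is \emph{u-closed} if $\overline{M}=M$.
\end{Trl}

\section{Generalized quasiorders}\label{gq}

\begin{definition}[{\cite[3.2]{JPR}}]
A \emph{matrix} is a map $h:I\times I\to A$. It has \emph{rows} $h(i,\cdot)$,
\emph{columns} $h(\cdot,j)$ and the \emph{diagonal} $\Delta h:i\mapsto h(i,i)$.
A relation $\rho\subseteq A^I$ is a \emph{generalized quasiorder} if it is
\begin{itemize}
\item \emph{reflexive:} all constant tuples lie in $\rho$, and
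\item \emph{transitive:} $\Delta h\in\rho$ whenever all rows and columns of $h$
  lie in $\rho$.
\end{itemize}
We write $\gQuord(A)$ for the set of these relations, and $\gQuord M$ for the
set of those preserved by every member of $M\subseteq A^A$.
\end{definition}

\begin{lemma}\label{xi}
If $Q\subseteq\gQuord(A)$, then $\Pol Q=(\End Q)^*$.
\end{lemma}

\begin{proof}
Let $\rho\in Q$ and $f:A^n\to A$. Applying a translation of $f$ to $r\in\rho$
means applying $f$ to $r$ and $n-1$ constant tuples. So, by reflexivity, if $f$
preserves $\rho$, then its translations do.

We prove the converse by induction on $n$, the case $n=1$ being trivial. Let
$n\ge2$, let the translations of $f$ preserve $\rho$, and let
$r_1,\dots,r_n\in\rho$. Put
\[
  h(i,j):=f\bigl(r_1(i),r_2(j),\dots,r_n(j)\bigr).
\]
Each column is the image of $r_1$ under a translation of $f$, so it lies in
$\rho$. Row $i$ is the image of $r_2,\dots,r_n$ under the $(n-1)$-ary operation
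$f(r_1(i),\cdot,\dots,\cdot)$. The translations of this operation are
translations of $f$, so the row lies in $\rho$ by induction. Hence
$f(r_1,\dots,r_n)=\Delta h\in\rho$.
\end{proof}

\section{The Galois connection $\boldsymbol{\End-\gQuord}$}\label{galois}

For $I=A$, a matrix is a binary operation, and its rows and columns are its
translations. This is all we need besides Lemma~\ref{xi}.

\begin{theorem}\label{main}
We have $\overline{M}=\End\gQuord M$ for every $M\subseteq A^A$. Moreover, the
following conditions on a monoid $N\le A^A$ are equivalent:
\begin{itemize}
\item[\rm(i)] $N^*$ is a clone,
\item[\rm(ii)] $N$, regarded as a relation, is a generalized quasiorder,
\item[\rm(iii)] $N=\End Q$ for some $Q\subseteq\gQuord(A)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The constants are translations of the projection
$(x,y)\mapsto x$, so they lie in $N$. A matrix $h$ with rows and columns in $N$
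is a binary member of the clone $N^*$. Hence the unary operation
$\Delta h:x\mapsto h(x,x)$ lies in $N^*$, that is, in $N$.

(ii)$\Rightarrow$(iii): Take $Q=\{N\}$. A map $g$ preserves $N$ if and only if
$g\circ N\subseteq N$. Since $N$ is a monoid, this means $g\in N$.

(iii)$\Rightarrow$(i): By Lemma~\ref{xi}, $N^*$ is the clone $\Pol Q$.

The monoids intersected in the definition of $\overline{M}$ are therefore the
monoids $\End Q$ with $Q\subseteq\gQuord(A)$ and $M\subseteq\End Q$, that is,
with $Q\subseteq\gQuord M$. The least of them is $\End\gQuord M$.
\end{proof}

The last paragraph shows that $\overline{M}$ satisfies (iii). So the u-closed
monoids are exactly those satisfying (i)--(iii). The descriptions of the
corresponding clones in \cite[4.3, 4.4]{JPR} follow at once.

\begin{corollary}
For $M\subseteq A^A$ we have $(\overline{M})^*=\Pol\gQuord M$. A set $Q$ of
relations satisfies $\Pol Q=(\End Q)^*$ if and only if $\Pol Q=\Pol Q'$ for
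some $Q'\subseteq\gQuord(A)$.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{xi} applied to $\gQuord M$. If
$\Pol Q=(\End Q)^*$, then $\End Q=\End Q'$ for some $Q'\subseteq\gQuord(A)$ by
Theorem~\ref{main}, and $\Pol Q=\Pol Q'$ by Lemma~\ref{xi}. Conversely,
$\Pol Q=\Pol Q'$ gives $\End Q=\End Q'$, and Lemma~\ref{xi} applies again.
\end{proof}

\section{Minimal u-closed monoids}\label{min}

Let $|A|\ge3$ in this section. By \ref{main}(ii), a monoid $N$ is u-closed if
and only if $C\subseteq N$ and $\Delta h\in N$ for every binary $h\in N^*$. In
checking the latter we may interchange rows and columns. We may also assume
that some row is nonconstant, since otherwise $\Delta h$ is a column of $h$.

Every u-closed monoid contains $T:=\{\id\}\cup C$. We call a map $f\in A^A$
\emph{nontrivial} if $f\notin T$, and put $M_f:=\{f^k\mid k\ge0\}\cup C$.
A u-closed monoid is \emph{minimal} if it is minimal among the u-closed monoids
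different from $T$. Three types of nontrivial maps will occur:
\begin{itemize}
\item[(I)] $f^2=f$,
\item[(II$'$)] $f^2$ is constant and $|A|\ge4$,
\item[(III$'$)] $f^p=\id$ for a prime $p$, and $|A|\ge p+2$.
\end{itemize}
The inequality in (III$'$) says that $f$ has two $p$-cycles or two fixed
points, which is the form of the condition in \cite{JPR}.

\begin{proposition}\label{group}
Let $G$ be a permutation group on $A$ whose orbits have at most $|A|-2$
elements each. Then $G\cup C$ is u-closed. In particular, $T$ is u-closed, and
so is $M_f$ for $f$ of type {\rm(III$'$)}.
\end{proposition}

\begin{proof}
Let $h\in(G\cup C)^*$ be binary, with a nonconstant row $h(a,\cdot)=g\in G$.
For $y$ outside the orbit $Ga$, the column $h(\cdot,y)$ sends $a$ to
$g(y)\notin Ga$. It is therefore not in $G$, so it is constant with value
$g(y)$. There are at least two such $y$. Thus $h$ has two different constant
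columns, and hence no constant row.

By symmetry, a nonconstant column would produce a constant row. So all columns
are constant, and $\Delta h=g$.
\end{proof}

\begin{proposition}\label{nongroup}
If $f$ is of type {\rm(I)} or {\rm(II$'$)}, then $M_f=\{\id,f\}\cup C$ is
u-closed.
\end{proposition}

\begin{proof}
Let $h\in M_f^*$ be binary. Suppose first that no row or column is $\id$. We
may assume that some row $h(a,\cdot)$ is $f$. Each column $h(\cdot,y)$ is then
either $f$ or the constant with value $h(a,y)=f(y)$. Either way $h(y,y)=f(y)$,
so $\Delta h=f$.

Otherwise we may assume $h(a,\cdot)=\id$ for some $a$. Then each column
$u_y:=h(\cdot,y)$ satisfies $u_y(a)=y$. We claim that $\Delta h=\id$.

For type (I), all members of $M_f$ are idempotent, and so
\[
  h(y,y)=u_y(u_y(a))=u_y(a)=y.
\]

For type (II$'$), let $y\notin\{a,f(a)\}$. Then $u_y$ is neither $\id$ nor $f$,
so it is constant with value $y$. Hence every row fixes all these $y$, of which
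there are at least two. A map with constant square has only one fixed point, so
every row is $\id$.
\end{proof}

\begin{theorem}\label{minimal}
For $3\le|A|<\infty$, a monoid is minimal u-closed if and only if it equals
$M_f$ for a nontrivial map $f$ of type {\rm(I)}, {\rm(II$'$)} or {\rm(III$'$)}.
\end{theorem}

\begin{proof}
\textsc{Part 1:} These monoids are u-closed by \ref{group} and \ref{nongroup}.
They are minimal because $M_g=M_f$ for every nontrivial $g\in M_f$.

\textsc{Part 2:} It remains to find a map of one of the three types in any
u-closed monoid $N\ne T$. Choose $g\in N\setminus T$. If $g$ is a permutation,
then some power $f$ of $g$ has prime order $p$. If not, then $g$ has an
idempotent power other than $\id$. Either this power is of type (I), or it is
constant, and then the last nonconstant power $f$ of $g$ has constant square.
So we are done unless $N$ contains a nontrivial $f$ that fails the size
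condition in (II$'$) or (III$'$). There are three such cases.

(a) \emph{$f^2$ is constant and $|A|=3$.} Choose $x$ with $f(x)\ne f^2(x)$.
Naming the distinct elements $x,f(x),f^2(x)$ as $2,1,0$, we get
$f(y)=\max(y-1,0)$. The rows and columns of $h(x,y):=\max(x+y-2,0)$ are the
constant $0$, $f$ and $\id$. Hence $N$ contains $\Delta h$, which sends $0,1,2$
to $0,0,2$ and is of type (I).

(b) \emph{$f$ has order $p$ and $|A|=p+1$.} Write $A=\Z_p\cup\{z\}$ and
$f(x)=x+1$, where addition is extended by $x+z=z+x=z$ for all $x\in A$. The
translations of $+$ are the powers of $f$ and the constant $z$, so $+$ lies in
the clone $N^*$. Hence $N$ contains $x\mapsto x+\dots+x$ with $p$ summands.
This map sends $\Z_p$ to $0$ and fixes $z$, so it is of type (I).

(c) \emph{$f$ has order $p$ and $|A|=p$.} Write $A=\Z_p$ and $f(x)=x+1$. Again
$+$ lies in $N^*$, so $N$ contains $x\mapsto(p-1)x=-x$. This involution is of
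type (III$'$) if $p\ge5$, and it falls under case (b) if $p=3$.
\end{proof}

\section{Concluding remarks}\label{concl}

Lemma~\ref{xi} is \cite[3.7, 3.8]{JPR}. Its induction is the matrix form of
Mal'cev's argument, and it does the work of the successive contractions of an
array in \cite[3.6]{JPR}. The relation $N$ in \ref{main}(ii) is the relation
$\Gamma_N$ of \cite{JPR}, and the implication (i)$\Rightarrow$(ii) is contained
in \cite[3.9]{JPR}. Treating tuples and operations alike as functions is also
the point of view of \cite{MP}.

In Section~\ref{min}, the reduction to three kinds of generators is standard
(cf.\ \cite[4.1.4]{PK}), and the binary operations in cases (a)--(c) come from
the proof of \cite[5.3]{JPR}. Taking the multiples $px$ and $(p-1)x$ avoids the
study of the cycles of $x\mapsto2x$ and a further auxiliary operation.
Propositions~\ref{group} and~\ref{nongroup} replace the other case analyses of
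that proof and its appeal to \cite{JPR24}. The cited result also gives
$M_f=\End\Quord M_f$ for certain $f$; the classification does not need this,
and we have not reproved it. Proposition~\ref{group} is close in spirit to
P\'alfy's theorem \cite{Pal} on algebras whose unary polynomials are constants
or permutations. That theorem concerns a given clone, whereas here
$(G\cup C)^*$ is not known in advance to be one.

Finally, Sections~\ref{gq} and~\ref{galois} use the finiteness of $A$ only to
make $N\subseteq A^A$ a finitary relation. If index sets of size $|A|$ are
admitted, the same proof gives Theorem~\ref{main} for infinite $A$.

\end{document}
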